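\documentclass[11pt]{amsart}

\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ba}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A splitter theorem for every connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matroid is $(k,s)$-connected if every partition of its ground set with connectivity less than $k-1$ has a side with at most $s$ elements. Inductive arguments about $3$-connected matroids rest on Tutte's Wheels-and-Whirls Theorem and Seymour's Splitter Theorem, and analogues are known for several variants of $4$-connectivity. We prove analogues for every $k$. Suppose that $M$ is a $k$-connected matroid representable over a finite field, and that $N$ is a $k$-connected minor of $M$. Then we can pass from $M$ to a copy of $N$, removing at most two elements at a time, so that every intermediate matroid is $3$-connected and $(k,t)$-connected. Here $t$ depends only on $k$ and the field. This statement is false over every infinite field. When no minor is prescribed, it holds for all matroids.
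\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid with ground set $E$. The \emph{order} of a set $X\subseteq E$ is $\lambda_M(X)=r(X)+r(E-X)-r(M)$. We say that $M$ is \emph{$(k,s)$-connected} if
\[
\min\{|X|,|E-X|\}\leq s\quad\text{whenever}\quad \lambda_M(X)\leq k-2.
\]
Thus every $k$-connected matroid is $(k,k-2)$-connected, and the internally $4$-connected matroids are the $3$-connected matroids that are $(4,3)$-connected. A simple, vertically $k$-connected, $\GF(q)$-representable matroid is $(k,q^{k})$-connected.

A \emph{chain theorem} says that we can reduce a matroid in small steps without losing its connectivity. A \emph{splitter theorem} says that we can also keep a prescribed minor. For $3$-connectivity, these theorems are due to Tutte \cite{Tut66} and Seymour \cite{Sey80}. For $4$-connectivity, Rajan \cite{Raj86} showed that no bound on the size of the steps is possible, so one must tolerate some separations with a small side. Chain theorems of this type were proved by Geelen and Whittle \cite{GW01}, Hall \cite{Hal05}, Geelen and Zhou \cite{GZ08}, and Chun, Mayhew, and Oxley \cite{CMO11}. Splitter theorems have been harder to find. Johnson and Thomas \cite{JT02} treated internally $4$-connected graphs. Internally $4$-connected binary matroids were treated by Geelen and Zhou \cite{GZ06}, and in a series of nine papers by Chun, Mayhew, and Oxley \cite{CMO16}. All these results depend on a close analysis of $3$-separations. We know of no earlier chain or splitter theorem that controls separations of any higher order.

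Such theorems matter because they turn statements about infinite classes into finite case-analyses. For example, Chun, Chun, Mayhew, and Van Zwam \cite{CCMZ} consider the claim that all $3$-connected members of a fragile class that contain $N$ arise from $N$ by lengthening fans. They prove that it can be verified by inspecting matroids with at most two more elements than $N$. Their result is a tool for finding excluded minors over small partial fields, where $3$-connectivity is enough to control representations. Over larger fields it is not enough, and much of the work of Geelen and Whittle on prime fields \cite{GW11} goes into building inductive tools for a stronger notion of connectivity. Our main theorem supplies such a tool at every level of connectivity.

\begin{theorem}
\label{splitter}
For every prime power $q$, and all integers $k\geq 4$ and $s\geq 1$, there is an integer $t$ with the following property. Let $M$ be a $\GF(q)$-representable matroid, and let $N$ be a minor of $M$ with $|E(N)|\geq 4$. Assume that $M$ and $N$ are $3$-connected and $(k,s)$-connected. Then there is a sequence $M_0,\ldots,M_n$ of $3$-connected, $(k,t)$-connected matroids such that $M_0=M$ and $M_n\cong N$, and each $M_{i+1}$ is obtained from $M_i$ by deleting or contracting at most two elements.
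\end{theorem}

Note that $t$ depends on neither $M$ nor $N$. The corresponding chain theorem needs no assumption of representability.

\begin{theorem}
\label{chain}
For all integers $k\geq 4$ and $s\geq 1$, there is an integer $t$ with the following property. Let $M$ be any $3$-connected, $(k,s)$-connected matroid. Then there is a sequence $M_0,\ldots,M_n$ of $3$-connected, $(k,t)$-connected matroids such that $M_0=M$ and $|E(M_n)|\leq 6$, and each $M_{i+1}$ is obtained from $M_i$ by deleting or contracting at most two elements.
\end{theorem}

If we do not insist on $3$-connectivity, then we can remove one element at a time and arrive at $N$ itself (Theorem~\ref{weak}).

Wheels show that two-element steps are needed, and Rajan's examples show that $t$ must be allowed to exceed $s$. The finiteness of the field in Theorem~\ref{splitter} is also essential.

\begin{proposition}
\label{infinite}
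For every infinite field $\mathbb{K}$ and every integer $t$, there is a $3$-connected, $(9,100)$-connected, $\mathbb{K}$-representable matroid $M$ with an $M(K_4)$-minor, such that no minor of $M$ with exactly seven or eight fewer elements is $(9,t)$-connected and has an $M(K_4)$-minor.
\end{proposition}

Our results are qualitative. The value of $t$ given by the proof is far too large for computation, so they do not replace the exact theorems known for $k=4$.

The main difficulty is the following. Removing an element creates sets of low order, which we must shrink before they grow too large. But shrinking one such set can enlarge its neighbours, and there is no evident end to this process. We show that a large set of low order can always be shrunk in such a way that a neighbour can gain elements only by increasing its own order. There are two cases. Either the set contains a long \emph{tube}, which is the analogue of a fan for higher connectivity, or it contains a large \emph{unbreakable} set.

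Several ingredients come from earlier work. Connectivity conditions that bound the small side of each separation were used by Geelen, Gerards, Robertson, and Whittle \cite{GGRW03}. The pigeonhole argument on nested separations in Lemma~\ref{state} follows \cite{GHW05,HZ14,BG13}, and Lemma~\ref{link} is a variant of a theorem of Huynh and Van Zwam \cite{HZ14}. The idea of passing to an unbreakable set is borrowed from parameterized algorithms \cite{CCHPP16}.

Section~\ref{sec:red} contains definitions, including that of a safe reduction. In Section~\ref{sec:tube} we show how to shorten a tube. Section~\ref{sec:app} gives two applications of Theorem~\ref{splitter}, and the proof of Proposition~\ref{infinite}. The proofs of the main theorems are completed in Sections~\ref{sec:unb} and~\ref{sec:main}.

\section{Reductions}
\label{sec:red}

We follow the terminology of Oxley \cite{Oxl11}. To \emph{remove} an element is to delete or contract it. When we say that $N$ is a minor of $M$, we mean that $N=M/C\ba D$ for some $C$ and $D$. An \emph{$N$-minor} is a minor isomorphic to $N$. We write $E$ for $E(M)$, and $X+e$ for $X\cup\{e\}$.

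The function $\lambda=\lambda_M$ satisfies $\lambda(X)=\lambda(E-X)=r(X)+r^*(X)-|X|$, and
\begin{align*}
\lambda(X)+\lambda(Y)&\geq\lambda(X\cap Y)+\lambda(X\cup Y),\\
\lambda(X)+\lambda(Y)&\geq\lambda(X-Y)+\lambda(Y-X).
\end{align*}
An application of either inequality is called \emph{uncrossing}. If $M'$ is a minor of $M$, then $\lambda_{M'}(X\cap E(M'))\leq\lambda_M(X)$, and the two sides differ by at most one when $M'$ is obtained by removing one element. The first of these facts has the following consequence.

\begin{proposition}
\label{above}
If $M$ has a $(k,s)$-connected minor with at most $c$ fewer elements, then $M$ is $(k,s+c)$-connected.
\end{proposition}

Let $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$, and let $\sqcap^*$ be the same function for $M^*$. Both are non-negative, and are non-decreasing in each argument. For disjoint sets $S$ and $T$, let $\kappa_M(S,T)$ be the least order of a set $X$ with $S\subseteq X\subseteq E-T$. Tutte's Linking Theorem \cite{Tut65} states that $M$ has a minor on $S\cup T$ in which $S$ has order $\kappa_M(S,T)$.

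\begin{proposition}
\label{same}
Let $M'=M/C\ba D$, and let $X\subseteq E(M')$. Then
\[
\lambda_M(X)-\lambda_{M'}(X)=\sqcap(X,C)+\sqcap^*(X,D).
\]
Hence, if $X$ has the same order in $M$ and $M'$, then so does every subset of $X$.
\end{proposition}

\begin{proof}
We have $r_M(X)-r_{M'}(X)=\sqcap(X,C)$, and dually for coranks.
\end{proof}

\begin{definition}
\label{safe}
Let $(Y,P)$ be a partition of $E$. A \emph{reduction} of $Y$ is a proper minor $M'$ of $M$ such that $P\subseteq E(M')$ and $\lambda_{M'}(P)=\lambda_M(P)$. We then write $Y'$ for $E(M')-P$. The reduction is \emph{safe} if every $Z\subseteq E(M')$ satisfies one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda_M(Z^+)\leq\lambda_{M'}(Z)$ for some set $Z^+$ with $Z\subseteq Z^+\subseteq Z\cup Y$, or
\item $\lambda_M(Z\cap P)<\lambda_{M'}(Z)$.
\end{enumerate}
\end{definition}

Informally, $Z$ is either no worse than a set already present in $M$, or it has paid for its elements of $Y'$ with an increase in order. For many sets this is automatic.

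\begin{proposition}
\label{auto}
Let $M'$ be a reduction of $Y$, let $w=\lambda_M(Y)$, and let $Z\subseteq E(M')$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Z\cap Y'=\emptyset$, then \textup{(a)} holds with $Z^+=Z$.
\item If $\lambda_{M'}(Z\cap Y')\geq w$, then \textup{(a)} holds with $Z^+=Z\cup Y$.
\item If $\lambda_{M'}(Y'-Z)>w$, then \textup{(b)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{same}, subsets of $P$ have the same order in $M$ and $M'$. This proves (i). Uncrossing $Z$ with $Y'$ gives $\lambda_{M'}(P-Z)\leq\lambda_{M'}(Z)$ in case (ii), and $\lambda_{M'}(Z\cap P)<\lambda_{M'}(Z)$ in case (iii).
\end{proof}

We prove the two main theorems together. Fix a prime power $q$, on which all our bounds may depend. The pair $(M,N)$ is \emph{admissible} if $N$ is a minor of $M$, and either $M$ is $\GF(q)$-representable or $E(N)=\emptyset$.

A safe reduction $M'$ of $Y$ is \emph{$N$-safe} if $N$ is a minor of $M'$ and the following condition holds: if $M$ is $3$-connected and $|P|\geq 2$, then every subset of $Y'$ containing three elements of $N$ has order at least two in $M'$. This last condition is needed only when we restore $3$-connectivity.

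\section{A tube-shortening lemma}
\label{sec:tube}

The first lemma in this section is the only place where we work with a representation. Let $\mu(m,w)=(m+1)q^{(m+w)^2}$.

\begin{lemma}
\label{state}
Let $(M,N)$ be admissible, and let $X_0\subsetneq\cdots\subsetneq X_n$ be sets of order $w$ with $\kappa_M(X_0,E-X_n)=w$. Assume that $|X_n\cap E(N)|\leq m$ and $n\geq\mu(m,w)$. Then, for some $i<j$, there is a minor of $M$ on $X_i\cup(E-X_j)$ that has $N$ as a minor, and in which $X_i$ has order $w$.
\end{lemma}

\begin{proof}
If $E(N)=\emptyset$, then this is Tutte's Linking Theorem. Otherwise we identify the elements of $M$ with vectors over $\GF(q)$, and write $\spn{X}$ for the span of $X$. By passing to a contiguous subsequence, we can assume that $n=q^{(m+w)^2}$, and that $T=X_n\cap E(N)$ is contained in $X_0$. Let $\Gamma_i=\spn{X_i}\cap\spn{E-X_i}$. This space has dimension $w$.

By Tutte's Linking Theorem, there is a partition $(K,L)$ of $X_n-X_0$ such that $X_0$ has order $w$ in $M/K\ba L$. For $i<j$, let $K_{ij}=K\cap(X_j-X_i)$, and let $M_{ij}$ be obtained from $M$ by contracting $K_{ij}$ and deleting the rest of $X_j-X_i$. Then $X_i$ has order $w$ in $M_{ij}$. By Proposition~\ref{same}, $\spn{K_{ij}}$ meets each of $\spn{X_i}$ and $\spn{E-X_j}$ trivially. Therefore
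\[
\{(x,y)\in\spn{X_i}\times\spn{E-X_j}: x-y\in\spn{K_{ij}}\}
\]
is a $w$-dimensional space on which both projections are injective. It is contained in $\Gamma_i\times\Gamma_j$, so it is the graph of an isomorphism $\phi_{ij}\colon\Gamma_i\to\Gamma_j$. From this description, $\phi_{jl}\phi_{ij}=\phi_{il}$.

Let $N=M/C\ba D$, and define
\[
\Sigma_i=\Big\{(\alpha,g)\in\GF(q)^T\times\Gamma_i: g+\sum_{e\in T}\alpha_e e\in\spn{C\cap X_i}\Big\}.
\]
A space of dimension at most $m+w$ has at most $n$ subspaces. Hence there are $i<j$ such that $\phi_{ij}$, acting on the second coordinate, takes $\Sigma_i$ onto $\Sigma_j$.

Let $\alpha\in\GF(q)^{E(N)}$, and let $v=\sum_{e\in E(N)-T}\alpha_e e$. The vector $\sum_{e}\alpha_e e$ lies in $\spn{C}$ if and only if there is some $g$ with
\[
(\alpha|_T,g)\in\Sigma_j\quad\text{and}\quad v-g\in\spn{C-X_j}.
\]
It lies in $\spn{(C\cap X_i)\cup K_{ij}\cup(C-X_j)}$ if and only if there is some $g$ with
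\[
(\alpha|_T,g)\in\Sigma_i\quad\text{and}\quad v-\phi_{ij}(g)\in\spn{C-X_j}.
\]
These conditions are equivalent. Thus we obtain $N$ from $M_{ij}$ by contracting the remaining elements of $C$ and deleting the remaining elements of $D$.
\end{proof}

\begin{definition}
A \emph{tube} of \emph{order} $w$, \emph{length} $n$, and \emph{tolerance} $a$ is a sequence $Y_0\subsetneq\cdots\subsetneq Y_n$ of sets of order $w$, such that $|Y_0|>2a$, and every subset of $Y_n$ with more than $a$ elements has order at least $w$.
\end{definition}

For example, the initial segments of a long fan in a $3$-connected matroid give a tube of order two and tolerance one. The next lemma plays the role of the fan-shortening moves in \cite{CCMZ}.

\begin{lemma}
\label{tube}
For all $s$, $w$, and $a$, there is an integer $\nu(s,w,a)$ such that the following holds. Let $(M,N)$ be admissible, and let $(Y_0,\ldots,Y_n)$ be a tube in $M$ of order $w$ and tolerance $a$. If $n\geq\nu(s,w,a)$ and $|Y_n\cap E(N)|\leq s$, then some $Y_i$ has an $N$-safe reduction.
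\end{lemma}

\begin{proof}
When $i<j$, the numbers $\sqcap(Y_i,E-Y_j)$ and $\sqcap^*(Y_i,E-Y_j)$ lie between $0$ and $w$. By Ramsey's Theorem, we can pass to a subsequence of length $\mu(s,w)+a+1$ on which each of these two numbers is constant. Apply Lemma~\ref{state} to the first $\mu(s,w)+1$ terms. Then discard the terms before $Y_i$, and those strictly between $Y_i$ and $Y_j$. After renumbering, we have $n\geq a+2$, and a minor $M'=M/C\ba D$ with $C\cup D=Y_1-Y_0$. It has $N$ as a minor, and $Y_0$ has order $w$ in it.

Write $\lambda'$ for $\lambda_{M'}$. By Proposition~\ref{same}, $\lambda'(X)=\lambda(X)$ whenever $X\subseteq Y_0$ or $X\subseteq E-Y_1$. Taking complements, we see that $\lambda'(X)=\lambda(X\cup Y_1)$ whenever $Y_0\subseteq X\subseteq E(M')$. In particular, $M'$ is a reduction of $Y=Y_n$. We will show that it is $N$-safe. As usual, $P=E-Y$ and $Y'=E(M')-P$.

\begin{sublemma}
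\label{small}
If $B\subseteq Y'$ and $\lambda'(B)<w$, then $B\cap Y_0$ and $B-Y_0$ both have order at most $\lambda'(B)$ in $M$, and $\lambda(Y_0-B)\geq w$.
\end{sublemma}

\begin{proof}
We have $\lambda'(B\cup Y_0)=\lambda(B\cup Y_1)\geq w$. Uncrossing $B$ with $Y_0$ gives $\lambda(B\cap Y_0)\leq\lambda'(B)$. Hence $|B\cap Y_0|\leq a$, so $|Y_0-B|>a$, and $\lambda(Y_0-B)\geq w$. Uncrossing again gives $\lambda(B-Y_0)\leq\lambda'(B)$.
\end{proof}

If $M$ is $3$-connected and $|P|\geq 2$, then $w\geq 2$. In this case \ref{small} implies that a subset of $Y'$ with order at most one in $M'$ has at most two elements. So it remains to prove that $M'$ is safe.

Let $Z\subseteq E(M')$. By Proposition~\ref{auto}, we can assume that $\lambda'(Z\cap Y')<w$ and $\lambda'(Y'-Z)\leq w$. Let $B_1=(Z\cap Y')-Y_0$, and let $U=P\cup B_1$. By \ref{small}, $|B_1|\leq a$ and $\lambda(Y_0-Z)\geq w$. Uncrossing $Y'-Z$ with $Y_0$ shows that $\lambda'(Y'-B_1)\leq w$. That is, $\lambda(Y-B_1)\leq w$.

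\begin{sublemma}
\label{core}
$\sqcap(Y_1,U)=\sqcap(Y_0,U)$ and $\sqcap^*(Y_1,U)=\sqcap^*(Y_0,U)$.
\end{sublemma}

\begin{proof}
By duality, it suffices to prove the first equation. As $n-1>a$, there is an index $m$ with $1\leq m<n$ such that $A=Y_{m+1}-Y_m$ is disjoint from $B_1$. Let $I=Y_m-B_1$ and $J=E-(I\cup A)$. Uncrossing $Y_{m+1}$ with $Y-B_1$ gives $\lambda(I\cup A)\leq w=\lambda(Y_{m+1})$. Thus
\[
r(J)+r(I\cup A)\leq r(E-Y_{m+1})+r(Y_m\cup A).
\]
By submodularity, $r(Y_m\cup A)-r(I\cup A)\leq r(Y_m)-r(I)$. Therefore
\[
r(I)+r(J)\leq r(Y_m)+r(E-Y_{m+1}).
\]
The two sets on each side of this inequality have union $E-A$, so $\sqcap(I,J)\leq\sqcap(Y_m,E-Y_{m+1})$. Since $Y_1\subseteq I$ and $U\subseteq J$, we obtain
\[
\sqcap(Y_1,U)\leq\sqcap(Y_m,E-Y_{m+1})=\sqcap(Y_0,P)\leq\sqcap(Y_0,U)\leq\sqcap(Y_1,U).\qedhere
\]
\end{proof}

Now $Y_0\subseteq Y_0\cup C\subseteq Y_1$, so $\sqcap(Y_0\cup C,U)=\sqcap(Y_0,U)$ by \ref{core}. Also, $\sqcap(Y_0,C)=0$ by Proposition~\ref{same}. The identity
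\[
\sqcap(Y_0\cup U,C)+\sqcap(Y_0,U)=\sqcap(Y_0\cup C,U)+\sqcap(Y_0,C)
\]
shows that $\sqcap(Y_0\cup U,C)=0$. Dually, $\sqcap^*(Y_0\cup U,D)=0$. As $Z\subseteq Y_0\cup U$, Proposition~\ref{same} implies that $\lambda(Z)=\lambda'(Z)$. Thus (a) holds with $Z^+=Z$.
\end{proof}

\section{Applications}
\label{sec:app}

Nothing in this section is used later. We start with the finite case-check that follows from reading the sequence in Theorem~\ref{splitter} backwards.

\begin{corollary}
Let $q$, $k$, $s$, and $t$ be as in Theorem~\textup{\ref{splitter}}. Let $\mathcal{M}$ be a class of $\GF(q)$-representable matroids closed under isomorphism and minors. Let $N\in\mathcal{M}$ be $3$-connected and $(k,s)$-connected, with $|E(N)|\geq 4$. Let $\mathcal{F}$ be any isomorphism-closed family containing $N$. Suppose that some $3$-connected, $(k,s)$-connected member of $\mathcal{M}$ has an $N$-minor and is not in $\mathcal{F}$. Then there are $3$-connected, $(k,t)$-connected matroids $M_1\in\mathcal{M}-\mathcal{F}$ and $M_2\in\mathcal{F}$, both with $N$-minors, such that $M_2$ is a minor of $M_1$ and $|E(M_1)|-|E(M_2)|\leq 2$.
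\end{corollary}

In particular, suppose that we generate the $3$-connected, $(k,t)$-connected members of $\mathcal{M}$ from $N$ by one- and two-element steps. If the process stops, then it has found every $k$-connected member of $\mathcal{M}$ with an $N$-minor, provided that $s\geq k-2$.

The theorem also applies to graphs.

\begin{corollary}
For every $k\geq 4$ there is an integer $t$ with the following property. Let $G$ and $H$ be simple $k$-connected graphs, where $H$ is a minor of $G$. Then we can pass from $G$ to a copy of $H$ by deleting or contracting at most two edges at a time, so that every graph on the way is simple and $3$-connected, and each of its separations with fewer than $k$ common vertices has a side with at most $t$ edges.
\end{corollary}

\begin{proof}
The matroids $M(G)$ and $M(H)$ are simple, binary, and vertically $k$-connected, so Theorem~\ref{splitter} applies. A $3$-connected graphic matroid with at least four elements is the cycle matroid of a unique simple $3$-connected graph. A separation of such a graph with $j$ common vertices gives a set of order at most $j-1$.
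\end{proof}

Next we show that there is no such theorem over an infinite field.

\begin{proof}[Proof of Proposition~\textup{\ref{infinite}}]
Let $n\geq t+100$. Let $G$ be the bipartite graph with vertex classes $R=\{a_1,a_2,a_3,r_1,\ldots,r_n\}$ and $C=\{b_1,b_2,b_3,c_1,\ldots,c_n\}$ that consists of the hexagon $a_1b_2a_2b_3a_3b_1$, the \emph{long cycle} $r_1c_1\cdots r_nc_n$, and all edges $a_ic_j$ and $r_ib_j$. Let $A$ be an $R\times C$ matrix with support $G$, whose block on the hexagon is the singular matrix
\[
A_0=\begin{pmatrix}1&1&0\\0&1&1\\-1&0&1\end{pmatrix},
\]
and whose other non-zero entries are, for the moment, distinct indeterminates.

Consider a square submatrix, other than $A_0$, whose support has a perfect matching. We can choose the matching to use at most two edges of the hexagon. Indeed, if it uses three, then it also uses some $r_ic_j$, and we can exchange $a_1b_l$ and $r_ic_j$ for $a_1c_j$ and $r_ib_l$. The product of the indeterminates in this matching has a non-zero coefficient in the determinant, since every proper square submatrix of $A_0$ with a perfect matching is non-singular. As $\mathbb{K}$ is infinite, we can give the indeterminates values in $\mathbb{K}$ so that all these determinants remain non-zero. Let $M$ be the matroid on $R\cup C$ represented by $[I\,|\,A]$. The block $A_0$ gives an $M(K_4)$-minor.

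The order of a set $X$ is the sum of the ranks of $A[R\cap X,C-X]$ and $A[R-X,C\cap X]$. So $\lambda(X)\geq j$ whenever $G$ has a $j$-edge matching between $X$ and its complement that uses at most two edges of the hexagon. Since $G$ is $2$-connected, it follows that $M$ is $3$-connected.

Suppose that $X$ and its complement each have more than $100$ elements. If at least sixteen edges of the long cycle join the two sides, then eight of them form a matching. Otherwise each side contains an arc of the long cycle with at least fourteen vertices. We match each vertex of the hexagon to an internal vertex of such an arc on the opposite side, and add two disjoint edges of the long cycle that join the two sides. In either case $\lambda(X)\geq 8$. Thus $M$ is $(9,100)$-connected.

The bases of $M$ are those of the fundamental transversal matroid defined by $G$, with the single exception of $H=\{b_1,b_2,b_3,r_1,\ldots,r_n\}$. Hence $M\ba x$ is a gammoid when $x\in H$, and $M/x$ is a gammoid when $x\notin H$. Gammoids have no $M(K_4)$-minor. Let $M'$ be a minor of $M$ that has an $M(K_4)$-minor, and has seven or eight fewer elements. Some element of the long cycle has been removed, so $M'$ is a minor of some $M/r_i$ or $M\ba c_j$. These matroids correspond to deleting a vertex of the long cycle from $G$. Let $X$ consist of the first $n$ vertices of the path that remains. The edges leaving $X$ are covered by seven vertices, so $X$ has order at most seven. Therefore $M'$ is not $(9,t)$-connected.
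\end{proof}

The same construction works over a sufficiently large finite field. Thus $t$ must depend on $q$ in Theorem~\ref{splitter}.

\section{Results on unbreakable sets}
\label{sec:unb}

\begin{definition}
A set $Y$ is \emph{$a$-unbreakable} if every proper subset of $Y$ with more than $a$ elements has order greater than $\lambda(Y)$.
\end{definition}

We will show that a large unbreakable set has a safe reduction to a set of bounded size. We need two results about preserving connectivities. The first is a theorem of Chen and Whittle \cite{CW14}.

\begin{theorem}
\label{CW}
For every integer $l$ there is an integer $c(l)$ such that the following holds. For $i=1,2$, let $S_i$ and $T_i$ be disjoint sets in a matroid $M$, with $\kappa_M(S_i,T_i)\leq l$. If more than $c(l)$ elements lie outside $S_1\cup T_1\cup S_2\cup T_2$, then one of these elements can be removed without changing either $\kappa(S_1,T_1)$ or $\kappa(S_2,T_2)$.
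\end{theorem}

\begin{lemma}
\label{link}
Let $M_0$ be a minor of the $\GF(q)$-representable matroid $M$. Let $S$ and $T$ be disjoint subsets of $E(M_0)$, and assume that $|E(M_0)-T|\leq m$. Then $M$ has a minor $M_1$ such that $M_0$ is a minor of $M_1$, $\kappa_{M_1}(S,T)=\kappa_M(S,T)$, and $|E(M_1)-E(M_0)|<\mu(m,m)$.
\end{lemma}

\begin{proof}
Let $w=\kappa_M(S,T)$, so that $w\leq m$. Choose $M_1$ to be minimal subject to the first two conditions. A \emph{cut} is a set of order $w$ in $M_1$ that contains $S$ and avoids $T$. By uncrossing, cuts are closed under union and intersection. Let $X_0\subsetneq\cdots\subsetneq X_n$ be a maximal chain of cuts.

Each $e\in E(M_1)-E(M_0)$ can be removed so as to keep $M_0$, and this removal decreases $\kappa(S,T)$. Hence there is a cut $X$, avoiding $e$, such that $X+e$ is also a cut. It follows that $e\in X_{i+1}-X_i$ for some $i$. The cuts $(X\cup X_i)\cap X_{i+1}$ and $((X+e)\cup X_i)\cap X_{i+1}$ differ only in $e$, so $X_{i+1}=X_i+e$ by maximality. Therefore $n\geq|E(M_1)-E(M_0)|$.

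If $n\geq\mu(m,m)$, then Lemma~\ref{state} gives a proper minor $M_2$ of $M_1$, on a set $X_i\cup(E(M_1)-X_j)$, that has $M_0$ as a minor and in which $X_i$ has order $w$. Let $S\subseteq Z\subseteq E(M_2)-T$. By Proposition~\ref{same}, both $Z\cap X_i$ and $Z\cup X_i$ have order at least $w$ in $M_2$. By uncrossing, so does $Z$. This contradicts the minimality of $M_1$.
\end{proof}

For the rest of this section we fix an integer $s\geq 1$.

\begin{lemma}
\label{blob}
For every $a$ there is an integer $\beta(a)\geq 2a+s+2$ such that the following holds. Let $(M,N)$ be admissible, and let $Y$ be an $a$-unbreakable set with $|Y|>\beta(a)$ and $|Y\cap E(N)|\leq s$. Then $Y$ has an $N$-safe reduction with $|Y'|\leq\beta(a)$.
\end{lemma}

\begin{proof}
Let $w=\lambda(Y)$ and $P=E-Y$. Choose a set $W$ of size $2a+s+2$ with $Y\cap E(N)\subseteq W\subseteq Y$. Let $\mathcal{S}$ be the family of $(a+1)$-element subsets of $W$. Throughout the proof, \emph{bounded} means bounded in terms of $q$, $s$, and $a$.

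Let $M'$ be a minor of $M$, and let $Y'=E(M')-P$. Assume that $P\subseteq E(M')$ and $W\subseteq U\subseteq Y'$. We say that $M'$ \emph{holds} $U$ if
\[
\kappa_{M'}(S,P+x)>w\quad\text{for all } S\in\mathcal{S}\text{ and }x\in U-S.
\]
Equivalently, every subset of $Y'$ that has order at most $w$ and contains a member of $\mathcal{S}$ must contain $U$. As $Y$ is $a$-unbreakable, $M$ holds $Y$. Moving one element changes the order of a set by at most one. So, if $M'$ holds $W$, then $\kappa_{M'}(S,P)=w=\lambda_{M'}(P)$ for every $S\in\mathcal{S}$.

\begin{sublemma}
\label{emptycase}
If $E(N)=\emptyset$, then there is a minor $M'$ that holds $Y'$, with $|Y'|$ bounded.
\end{sublemma}

\begin{proof}
Let $M'$ be a minimal minor that holds $W$. Holding $W$ is a bounded list of lower bounds on connectivities, and each of these connectivities is at most $a+1$. If $e\in Y'-W$, then deleting $e$ decreases one of the connectivities, and contracting $e$ decreases one. Fix an ordered pair of connectivities, and consider the elements $e$ that arise with this pair. Use Theorem~\ref{CW} to remove elements while preserving both connectivities, for as long as possible. None of the elements under consideration can ever be removed, so there are at most $c(a+1)$ of them. Hence $|Y'|$ is bounded.

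Suppose that a proper subset $X$ of $Y'$ has order at most $w$ and contains a member of $\mathcal{S}$. Then $W\subseteq X$, and $\kappa_{M'}(X,P)=w=\lambda_{M'}(X)$. By Tutte's Linking Theorem, $M'$ has a minor on $X\cup P$ in which $X$ has order $w$. By Proposition~\ref{same}, this minor holds $W$, contradicting the minimality of $M'$.
\end{proof}

\begin{sublemma}
\label{repcase}
If $M$ is $\GF(q)$-representable, then there is a minor $M'$ that holds $Y'$, with $|Y'|$ bounded, such that $N$ is a minor of $M'$, and $\kappa_{M'}(S,P)=\kappa_M(S,P)$ for all $S\subseteq W$.
\end{sublemma}

\begin{proof}
Remove the elements of $Y-W$ from $M$ so as to keep $N$, and call the result $M_0$. We apply Lemma~\ref{link} to each pair $(S,P)$ with $S\subseteq W$ in turn, each time keeping the minor obtained at the previous step. This gives a minor $M_1$ that has $M_0$ as a minor and preserves all the values $\kappa(S,P)$, and for which $U=E(M_1)-P$ has bounded size. Next we do the same with the pairs $(S,P+x)$, where $S\in\mathcal{S}$ and $x\in U-S$. This gives a minor $M'$ that has $M_1$ as a minor and holds $U$, with $|Y'|$ bounded. We can assume that $M'$ is minimal with these properties.

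Suppose that a proper subset $X$ of $Y'$ has order at most $w$ and contains a member of $\mathcal{S}$. Then $U\subseteq X$. Obtain $M''$ from $M'$ by removing an element of $Y'-X$ so as to keep $M_1$. Note that $\kappa_{M''}(S,P)=w$ for all $S\in\mathcal{S}$, as this is true in $M_1$. Thus $X$ has order $w$ in both $M'$ and $M''$. By minimality, $M''$ does not hold $U$. So some set $X'\subseteq E(M'')-P$ has order at most $w$ in $M''$, contains a member of $\mathcal{S}$, and does not contain $U$. By uncrossing, $X\cap X'$ has order at most $w$ in $M''$. By Proposition~\ref{same}, it has the same order in $M'$. This is impossible, since $M'$ holds $U$.
\end{proof}

Let $\beta(a)$ be the larger of the bounds in \ref{emptycase} and \ref{repcase}. Then the minor $M'$ is a reduction of $Y$. Let $Z\subseteq E(M')$. If $Z$ contains a member of $\mathcal{S}$, then $\lambda_{M'}(Z\cap Y')\geq w$. Otherwise $Y'-Z$ contains a member of $\mathcal{S}$, so either $Z\cap Y'=\emptyset$ or $\lambda_{M'}(Y'-Z)>w$. Thus $M'$ is safe by Proposition~\ref{auto}. Finally, suppose that $M$ is $3$-connected and $|P|\geq 2$. If $S$ is a set of three elements of $N$ in $Y'$, then $S\subseteq W$, so $\kappa_{M'}(S,P)=\kappa_M(S,P)\geq 2$. Hence $M'$ is $N$-safe.
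\end{proof}

Every large set of low order contains one of the two structures that we have considered.

\begin{lemma}
\label{dichotomy}
For every $w\geq 0$ there is an integer $\sigma_w\geq s$ such that the following holds. Let $(M,N)$ be admissible, and let $X$ be a set with $\lambda(X)\leq w$, $|X|>\sigma_w$, and $|X\cap E(N)|\leq s$. Then $X$ has a subset $Y$ such that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|Y|\leq\sigma_w$, and $Y$ has an $N$-safe reduction, or
\item $\lambda(Y)\leq w$, and, for some $b$ with $\beta(b)\leq\sigma_w$, the set $Y$ is $b$-unbreakable and $|Y|>\beta(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_{-1}=0$. Given $a=\sigma_{w-1}$, let $n=\nu(s,w,a)$. Define $b_0=2a$ and $b_{i+1}=\beta(b_i)$, and let $\sigma_w=b_{n+1}$. By induction on $w$, we can assume that every subset of $X$ with more than $a$ elements has order at least $w$. We also assume that (ii) fails.

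Let $Y_{n+1}=X$. For $i=n,n-1,\ldots,0$, let $Y_i$ be a minimal subset of $Y_{i+1}$ that has order at most $w$ and more than $b_i$ elements. Then $Y_i$ has order exactly $w$, and it is $b_i$-unbreakable. As (ii) fails, $|Y_i|\leq b_{i+1}<|Y_{i+1}|$. Thus $(Y_0,\ldots,Y_n)$ is a tube of order $w$ and tolerance $a$, with $|Y_n|\leq\sigma_w$. Now (i) follows from Lemma~\ref{tube}.
\end{proof}

\section{A splitter theorem}
\label{sec:main}

Fix $k\geq 4$ and $s\geq 1$. Let $h=k-2$, let $\sigma$ be the integer $\sigma_{h+1}$ from Lemma~\ref{dichotomy}, and let $f(i)=(i+3)\sigma$. A matroid is \emph{good} if
\[
\min\{|X|,|E-X|\}\leq f(\lambda(X))\quad\text{whenever}\quad\lambda(X)\leq h.
\]
Every $(k,3\sigma)$-connected matroid is good, and every good matroid is $(k,f(h))$-connected. The point of a safe reduction is that it preserves goodness with no loss in $f$.

\begin{lemma}
\label{good}
Let $M$ be good, and let $M'$ be a safe reduction of $Y$. If $|Y'|\leq\sigma$ and $|P|>2f(h)$, then $M'$ is good.
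\end{lemma}

\begin{proof}
Suppose that $Z$ has order $i\leq h$ in $M'$, and that $Z$ and $E(M')-Z$ both have more than $f(i)$ elements. Then $Z\cap P$ has more than $f(i)-\sigma=f(i-1)$ elements, and so does its complement in $M$. As $M$ is good, condition (b) of Definition~\ref{safe} fails. Hence (a) holds. Since $|Z^+|>f(i)$, we see that $|P-Z|\leq|E-Z^+|\leq f(i)$. The same argument applied to $E(M')-Z$ gives $|P\cap Z|\leq f(i)$. This contradicts $|P|>2f(h)$.
\end{proof}

In the next two lemmas we make the following assumptions.
\begin{itemize}
\item $(M,N)$ is admissible, $M$ is good, and $N$ is $(k,s)$-connected.
\item $|E(M)|-|E(N)|>10f(h)$.
\item Either $|E(N)|\leq s$ or $|E(N)|>f(h)+s$.
\end{itemize}

\begin{lemma}
\label{step}
One of the following statements holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item some set $Y$ with $|Y|\leq f(h)$ has an $N$-safe reduction with $|Y'|\leq\sigma$,
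\item $M$ is $(k,\sigma)$-connected, and there are more than $\sigma$ elements, each of which can be removed to give a $(k,2\sigma)$-connected matroid with $N$ as a minor.
\end{enumerate}
\end{lemma}

\begin{proof}
First assume that $M$ is not $(k,\sigma)$-connected. As $M$ is good, there is a set $X$ of order at most $h$ with $\sigma<|X|\leq f(h)$. The assumption on $|E(N)|$ and the connectivity of $N$ imply that $|X\cap E(N)|\leq s$. Lemmas~\ref{dichotomy} and~\ref{blob} now give (i).

Therefore we assume that $M$ is $(k,\sigma)$-connected. Every element outside $E(N)$ can be removed so as to keep $N$. If all such removals are $(k,2\sigma)$-connected, then (ii) holds. Otherwise one of them has a partition of order at most $h$ in which both sides have more than $2\sigma$ elements. One side, $X$, contains at most $s$ elements of $N$, and $\lambda_M(X)\leq h+1$. Let $Y\subseteq X$ be given by Lemma~\ref{dichotomy}. If $|Y|\leq f(h)$, then (i) holds, either directly or by Lemma~\ref{blob}. So we assume that $|Y|>f(h)$, and that $Y$ is $b$-unbreakable for some $b\leq\sigma$. Let $P=E-Y$, and note that $|P|>2\sigma$. As $M$ is $(k,\sigma)$-connected, $\lambda_M(Y)=h+1$.

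Let $e$ be any element of $Y-E(N)$; there are more than $\sigma$ choices. Obtain $M'$ by removing $e$ so as to keep $N$, and let $Y'=Y-e$. Every subset of $Y'$ with more than $\sigma$ elements has order at least $h+2$ in $M$, and hence at least $h+1$ in $M'$. In particular, $M'$ is a reduction of $Y$.

Let $(Z_1,Z_2)$ be a partition of $E(M')$ of order at most $h$. If $|Z_i\cap Y'|>\sigma$, then Proposition~\ref{auto}(ii) shows that $\lambda_M(Z_i\cup Y)\leq h$, so $|P-Z_i|\leq\sigma$. This cannot happen for both values of $i$, as $|P|>2\sigma$. It happens for one value, as $|Y'|>2\sigma$. Say that it happens for $i=2$. Then $|Z_1\cap Y'|\leq\sigma$ and $|Z_1\cap P|\leq\sigma$. Thus $M'$ is $(k,2\sigma)$-connected, and (ii) holds.
\end{proof}

Next we restore $3$-connectivity. Let $M'$ be a connected, $(k,u)$-connected matroid with more than $4u$ elements. A \emph{piece} is a maximal set among those with order one and at most $u$ elements. By uncrossing, the pieces partition $E(M')$. A piece is \emph{trivial} if it is a singleton.

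To \emph{collapse} a piece $B$ is to take a minor on $(E(M')-B)+y$, where $y\in B$, in which $\{y\}$ has order one. Such a minor exists by Tutte's Linking Theorem. It is the part of the $2$-sum decomposition along $B$ that contains $E(M')-B$, with $y$ as the basepoint. We use the following standard properties of $2$-sums. A partition of the collapsed matroid has the same order as the partition of $M'$ obtained by replacing $y$ with $B$. Hence collapsing preserves goodness and $(k,u)$-connectivity, and collapsing all the pieces gives a $3$-connected matroid. Moreover, if $N$ is a $3$-connected minor with at least four elements, and at most one of them lies in $B$, then the collapsed matroid has an $N$-minor that uses the same elements outside $B$.

\begin{lemma}
\label{three}
Assume also that $M$ is $3$-connected, and that $N$ is either empty, or $3$-connected with at least four elements. Then $M$ has a good, $3$-connected, proper minor that has an $N$-minor and at most $f(h)$ fewer elements than $M$.
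\end{lemma}

\begin{proof}
Suppose that Lemma~\ref{step}(i) holds, and let $M'$ be the reduction. It is good by Lemma~\ref{good}. Let $Z$ be a non-empty set with $\lambda_{M'}(Z)\leq 1$ and $|Z|\leq f(h)$. We apply Definition~\ref{safe} and the $3$-connectivity of $M$. If (a) holds, then $Z$ is a singleton of order one. If (b) holds, then $Z\subseteq Y'$. In the latter case, $Z$ contains at most two elements of $N$, since $M'$ is $N$-safe. By the connectivity of $N$, it therefore contains at most $\lambda_{M'}(Z)$ of them.

As $M'$ is good, one of its components contains all but at most $f(h)$ elements. We restrict to this component, and collapse all its pieces, taking $u=f(h)$. By the previous paragraph, this removes only elements of $Y'$, and keeps an $N$-minor. The result is the minor that we seek.

Now suppose that Lemma~\ref{step}(ii) holds.

\begin{sublemma}
\label{choice}
Up to duality, there is an element $e$ such that $M/e$ is $(k,2\sigma)$-connected and has $N$ as a minor, and, with $u=2\sigma$, each piece of $M/e$ contains at most one element of $N$.
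\end{sublemma}

\begin{proof}
Note that $M\ba e$ and $M/e$ are connected for every $e$. We can assume that $N$ is not empty. Consider the sets in $M$ that have order at most two, have at most $\sigma$ elements, and omit at most one element of $N$. Any two of them share at least two elements. By uncrossing, and because $M$ is $(k,\sigma)$-connected, their union is another such set. Hence the union $R$ of all of them has at most $\sigma$ elements. Choose $e\notin R$ as in Lemma~\ref{step}(ii). By duality, we can assume that $e$ is contracted. If a piece $B$ of $M/e$ contains two elements of $N$, then it omits at most one. As $\lambda_M(B+e)\leq 2$, it follows that $B+e\subseteq R$, a contradiction.
\end{proof}

If $M/e$ has at most two non-trivial pieces, then we collapse them. We have removed at most $4\sigma+1\leq f(h)$ elements, and we are done. So we assume that $B$, $B_1$, and $B_2$ are distinct non-trivial pieces. Each has order two in $M$ and order one in $M/e$, so each spans $e$ in $M$.

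Let $(M/e)/C\ba D$ be a collapse of $B$ to the element $y$, where $C$ is independent in $M/e$. We keep $e$, and let $M'=M/C\ba D$. Then $M'/e$ is connected and $(k,2\sigma)$-connected, and has an $N$-minor. By Proposition~\ref{above}, $M'$ is good. It remains to show that $M'$ is $3$-connected.

Let $Q=E-(B+e)$. By Proposition~\ref{same}, $C$ is skew to $Q$ in $M/e$, so $M'|(Q+e)=M|(Q+e)$. Thus $e$ is not a loop of $M'$, and it is spanned by each of $B_1$ and $B_2$. It follows that
\begin{equation}
\label{plusone}
\lambda_{M'}(X+e)=\lambda_{M'/e}(X)+1
\end{equation}
for every set $X\subseteq E(M')-e$ that avoids $B_1$ or avoids $B_2$. Taking $X=\{y\}$ gives $\lambda_{M'}(Q)=2$. Likewise $\lambda_M(Q)=\lambda_{M/e}(B)+1=2$. Hence subsets of $Q$ have the same order in $M$ and $M'$.

Suppose that $M'$ has a $1$- or $2$-separation, and let $Z$ be its smaller side. Then $Z-e$ has order at most one in $M'/e$, so it is contained in a single piece of $M'/e$. The pieces of $M'/e$ are those of $M/e$, except that $B$ is replaced by $\{y\}$. If $e\in Z$, then \eqref{plusone} and the connectivity of $M'/e$ imply that $Z$ is the singleton $\{e\}$, which has order one. If $e\notin Z$, then either $Z$ is the singleton $\{y\}$, which has order one, or $Z\subseteq Q$. A singleton of order one does not give a $1$- or $2$-separation. Therefore $Z\subseteq Q$, and this contradicts the $3$-connectivity of $M$.
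\end{proof}

We can now prove our theorems, starting with the version that does not involve $3$-connectivity.

\begin{theorem}
\label{weak}
There is an integer $t$, depending only on $q$, $k$, and $s$, with the following property. If $(M,N)$ is admissible, and $M$ and $N$ are $(k,s)$-connected, then $N$ can be obtained from $M$ by removing one element at a time, so that every intermediate matroid is $(k,t)$-connected.
\end{theorem}

\begin{proof}
Assume first that $|E(N)|\leq s$ or $|E(N)|>f(h)+s$. The matroid $M$ is good. By Lemmas~\ref{good} and~\ref{step}, there is a sequence of good minors, starting at $M$ and all having $N$ as a minor, in which each step removes at most $f(h)$ elements, and the last term has at most $10f(h)$ more elements than $N$. We append $N$ to this sequence, and carry out each step one element at a time. By Proposition~\ref{above}, every matroid that arises is $(k,11f(h))$-connected.

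If $s<|E(N)|\leq f(h)+s$, then we repeat the whole construction with $f(h)+s$ in place of $s$. The case just considered now applies. We let $t$ be the larger of the two bounds.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{splitter}} and~\textup{\ref{chain}}]
For Theorem~\ref{chain}, we let $N$ be empty and $q=2$. As in the previous proof, we can assume that $|E(N)|\leq s$ or $|E(N)|>f(h)+s$. Apply Lemma~\ref{three} repeatedly, replacing $N$ by an isomorphic copy when necessary. We obtain a sequence of good, $3$-connected minors, starting at $M$, in which each step removes at most $f(h)$ elements. The last term has an $N$-minor, and has at most $10f(h)$ more elements than $N$. For Theorem~\ref{splitter}, we append this $N$-minor to the sequence.

Seymour's Splitter Theorem has the following standard consequence (see \cite[Chapter~12]{Oxl11}). Let $M''$ be a $3$-connected minor of the $3$-connected matroid $M'$, with $|E(M'')|\geq 4$. Then there is a sequence of $3$-connected matroids from $M'$ to a copy of $M''$, in which each step removes at most two elements. We insert such a sequence between each pair of consecutive terms, and carry the later terms along by the isomorphism. By Proposition~\ref{above}, every inserted matroid is $(k,11f(h))$-connected. This proves Theorem~\ref{splitter}.

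For Theorem~\ref{chain}, we have reached a $3$-connected matroid with at most $10f(h)$ elements. All its minors are $(k,11f(h))$-connected, so Tutte's Wheels-and-Whirls Theorem completes the sequence.
\end{proof}

\end{document}
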